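\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\R{\mathcal{R}}
\DeclareMathOperator\len{len}
\DeclareMathOperator\Tor{Tor}

\title{Projective resolutions from reduction systems that do not terminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the bimodule resolution of Chouhy and Solotar, together with Bergman's Diamond Lemma, to reduction systems with cycles. Termination is replaced by a bound on a spectral radius, which vanishes for terminating systems. For homogeneous quadratic systems the bound is $1/3$, and we show that this is best possible. We also find the optimal bound for quadratic systems with a resolution of prescribed length, and the optimal condition for ultrametric absolute values. An example shows that the existence of unique normal forms is not enough.
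\end{abstract}

\maketitle

\section{Introduction}

To compute the Hochschild (co)homology of an algebra $A=kQ/I$ one needs a small projective bimodule resolution. For monomial algebras there is the minimal one of Bardzell \cite{Ba}, whose generators are the ambiguities, or chains, of Anick \cite{An}. Chouhy and Solotar \cite[Theorems 4.1 and 4.2]{CS} proved that these generators also support a resolution of $A$ whenever $I$ is given by a reduction system that terminates and has unique normal forms. Barmeier and Wang \cite{BW} gave recursive formulas for this resolution and compared it with the bar resolution. Related constructions use algebraic Morse theory \cite{Sk,JW,CLZ} or polygraphs \cite{GHM}. All of them proceed by induction along a well-founded order.

Several authors have relaxed termination. There are diamond lemmas in which the reductions converge in an adic topology \cite{He,Ch}, and Schreyer resolutions in this setting over commutative power series \cite{CCM}. There are also diamond lemmas for formal deformations and under weaker finiteness conditions \cite{BW}, and for a single terminating strategy \cite{CL}. He\ss{} and Ozornova \cite{HO} obtained a complex of Anick type for factorable monoids, whose rewriting systems need not terminate; in that case the Morse matching is still well-founded.

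In this article we allow cycles of reductions, and no well-founded matching is required. We fix an absolute value on $k$ and attach a radius $\rho$ to each strongly connected set of paths. It is at most the supremum, over all rules, of the sum of the absolute values of the coefficients. We prove that the Diamond Lemma and the resolution on ambiguities remain valid, in all homological degrees, in each of the following situations:
\begin{itemize}
\item the cycles preserve length, the left-hand sides have length at most $\ell$, and $\rho\le\tau_\ell$, where $\tau_2=1/3$, $\tau_3=1/9$ and always $\tau_\ell>1/(e\ell)^2$;
\item the absolute value is ultrametric, and the product of the coefficients along every cycle has absolute value less than $1$;
\item there are no $(N+1)$-ambiguities and $\rho<\tan^2(\pi/(2N+2))$.
\end{itemize}
These are conditions on cycles, so they are vacuous for terminating systems, and the theorems of \cite{CS} are recovered over every field. The ultrametric case is close in spirit to the adic results above. The archimedean cases require a new estimate, since the natural bounds for the differentials grow with the homological degree.

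One would like to drop termination altogether, asking only that every path reduce to a unique irreducible element. We show that this is impossible, that $1/3$ cannot be increased, and that the ultrametric condition is optimal. We do not know the best constants for $\ell\geq3$.

The matching we use is the usual one \cite{An,Sk,JW}, and the recursion for the differentials is essentially that of \cite{An,CS,BW}. The principle that invertibility can replace nilpotence is familiar from the perturbation lemma; see \cite{CLZ}. Our contribution is to prove invertibility in all degrees from a condition on paths alone, with a sharp constant.

The article is organized as follows. Section \ref{s:prel} introduces the radius and normal forms, and Section \ref{s:amb} treats ambiguities. The main theorems are stated in Section \ref{s:res}. We construct the resolution in Section \ref{s:proofs} and prove the Diamond Lemma in Section \ref{s:low}. Section \ref{s:ex} contains the examples that prove optimality and some applications, and Section \ref{s:final} lists what remains open.

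\section{Preliminaries}\label{s:prel}

Let $k$ be a field with an absolute value $|\cdot|$, possibly the trivial one. Let $Q$ be a quiver with finitely many vertices, and let $E=kQ_0$. Paths are written from left to right, $\len p$ is the length of $p$, and a \emph{divisor} is a subpath.

A \emph{reduction system} is a family $\R=\{(s,f_s)\}_{s\in S}$, where $S\subseteq Q_{\ge2}$ and no element of $S$ divides another. A \emph{redex} of a path is an occurrence in it of an element of $S$. We write $\B$ for the set of \emph{irreducible} paths, those without redexes. Each $f_s$ is a linear combination of irreducible paths parallel to $s$. We put
\[
I=(s-f_s)_{s\in S},\qquad A=kQ/I,\qquad A_S=kQ/(S).
\]
As no redex contains another, the redexes of a path are totally ordered from left to right.

If $q$ has coefficient $\lambda\ne0$ in $f_s$, we call $asc\to aqc$ a \emph{step} with coefficient $\lambda$. The \emph{descendants} of $w$ are the paths reached from $w$ by zero or more steps. \emph{We always assume that $\R$ is locally finite}, meaning that every path has finitely many descendants. This holds if $Q$ is finite and no step increases length. It also holds if $\R$ \emph{terminates}, that is, admits no infinite sequence of steps. Systems satisfying the condition $(\lozenge)$ of \cite{CS} terminate \cite[Section 2]{CS}.

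Two paths are in the same \emph{class} if each is a descendant of the other. Classes are finite. A class with more than one element is a \emph{component}, and $\R$ terminates exactly when there are no components. Write $z\unlhd w$ if $z$ divides a descendant of $w$. This is a preorder, and each path has finitely many paths below it.

\begin{lemma}\label{l:order}
If $azc$ is a descendant of $w$ and $w\unlhd z$, then $a$ and $c$ are trivial and $z$ is in the class of $w$.
\end{lemma}

\begin{proof}
Let $a'wc'$ be a descendant of $z$. Then $(aa')^jw(c'c)^j$ is a descendant of $w$ for every $j$. By local finiteness $a,a',c,c'$ are trivial.
\end{proof}

Thus $\unlhd$ induces a well-founded order on classes. For a class $K$ we write $z\lhd K$ if the class of $z$ is strictly below $K$, and $z\unlhd K$ if $z\in K$ or $z\lhd K$.

\begin{definition}
A \emph{$\theta$-weight} on a class $K$ is a function $h\colon K\to\mathbb R_{>0}$, extended by zero to all other paths, such that
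\begin{equation}\label{e:weight}
\|af_sc\|\le\theta\,h(asc)\quad\text{whenever }asc\in K,\ s\in S,
\end{equation}
where $\|\sum\lambda_ww\|=\sum|\lambda_w|h(w)$. The \emph{radius} $\rho(K)$ is the least $\theta\geq0$ for which a $\theta$-weight exists.
\end{definition}

The least value is attained. Indeed, when $\theta$ is bounded and $\max h=1$, strong connectivity bounds $h$ away from zero, and compactness applies. A class with one element has radius $0$. Taking $h=1$ shows that $\rho(K)\le\theta$ if the absolute values of the coefficients of each $f_s$ have sum at most $\theta$.

If $|\cdot|$ is ultrametric, call $K$ \emph{contracting} if the product of the coefficients along each cycle of steps in $K$ has absolute value less than $1$. There are finitely many simple cycles, so for some $0<\theta<1$ every cycle of length $j$ has a product of absolute value at most $\theta^j$. Let $h(w)$ be the maximum of $|\lambda_1\cdots\lambda_j|\theta^{-j}$ over the sequences of $j\geq0$ steps in $K$ that start at $w$, the $\lambda_i$ being their coefficients. Then \eqref{e:weight} holds for $\|\sum\lambda_ww\|=\max|\lambda_w|h(w)$. \emph{For a contracting class we use this $h$, and all seminorms and triangle inequalities are understood with maxima in place of sums.}

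For a reducible path $w=asc$, with $s$ its rightmost redex, put $r(w)=af_sc$, and extend $r$ linearly.

\begin{lemma}\label{l:nf}
Suppose that each component is contracting or has radius less than $1$. For each $x\in kQ$ there is a unique combination $\nu$ of reducible paths such that
\[
\beta(x):=x-\nu+r(\nu)\in k\B .
\]
Both $\nu$ and $\beta(x)$ are supported on descendants of the paths in $x$, and the following hold.
\begin{enumerate}[(i)]
\item The map $\beta$ is linear, $x-\beta(x)\in I$, $\beta(w)=\beta(r(w))$ for reducible $w$, and $\beta(ax)=\beta(a\beta(x))$ for all $a\in kQ$.
\item Let $h$ be a $\theta$-weight on $K$ with $\theta<1$, and let $a,c$ be paths with $awc\unlhd K$ for every $w$ in $x$. Then
\[
\|a\beta(x)c\|\le\|axc\|,\qquad\|a\nu c\|\le\|axc\|/(1-\theta).
\]
In the contracting case $\|a\nu c\|\le\|axc\|$. If $x$ is a reducible path, then $\|a\beta(x)c\|\le\theta h(axc)$.
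\end{enumerate}
\end{lemma}

\begin{proof}
Let $r'$ be $r$ followed by the projection onto the span of the reducible paths. On the span of the reducible descendants of finitely many paths, $r'$ is block triangular with respect to classes. Its diagonal blocks have norm less than $1$. Hence $1-r'$ is invertible there, which gives the existence, uniqueness and support of $\nu$.

For reducible $z$ and a path $a$ we have $r(az)=ar(z)$. So $\beta$ annihilates $a(\nu-r(\nu))=a(x-\beta(x))$. The rest of (i) is immediate.

The two summands of $\nu+\beta(x)=x+r(\nu)$ on the left have disjoint supports. Therefore
\[
\|a\nu c\|+\|a\beta(x)c\|\le\|axc\|+\theta\|a\nu c\|,
\]
with maxima in the contracting case. This proves the first claims of (ii). For the last one, apply them to $r(x)$.
\end{proof}

\section{Ambiguities}\label{s:amb}

Put $\A_{-1}=Q_0$ and $\A_0=Q_1$. An element of $\A_n$, called an \emph{$n$-ambiguity}, is a path $p=u_0u_1\cdots u_n$ in which $u_0$ is an arrow, each $u_i$ is irreducible, and each $u_iu_{i+1}$ is reducible but has no reducible proper left divisor. The factorization is unique and $\A_1=S$; see \cite[Section 3]{CS}. If $S\subseteq Q_2$, then $\A_n$ consists of the paths of length $n+1$ all of whose divisors of length two are in $S$.

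We write $p'=u_0\cdots u_{n-1}$, which is the source of $p$ if $n=0$, and $t(p)=u_n$. For $n\ge1$ the path $t(p)$ is a proper right divisor of a redex of $p$. Define
\[
\Phi(p)=\sum_{j=0}^n\len(u_0\cdots u_j),
\]
with $\Phi=0$ on $\A_{-1}$. Thus $\Phi(p)=\Phi(p')+\len p$.

Let $P_n=A\otimes_Ek\A_n\otimes_EA$. An \emph{$n$-cell} is an element $[p|b]=1\otimes p\otimes b$ with $p\in\A_n$, $b\in\B$ and $pb$ a path. For $n\ge0$ it is \emph{upper} if $t(p)b$ is irreducible, and for $n=-1$ it is upper if $b$ is trivial. All other cells are \emph{lower}. The assignment
\begin{equation}\label{e:match}
[p|b]\longmapsto[p'|t(p)b]
\end{equation}
is a bijection from the upper $n$-cells to the lower $(n-1)$-cells. Its inverse moves into the ambiguity the shortest left divisor of the second entry that extends it.

Let $\delta_n\colon P_n\to P_{n-1}$ be the bimodule maps given by Bardzell's formulas, as in \cite[Section 4]{CS}:
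\[
\delta_n(1\otimes p\otimes1)=
\begin{cases}
v\otimes q\otimes1-1\otimes p'\otimes t(p),& n\text{ even},\\[2pt]
\sum_{aqc=p,\ q\in\A_{n-1}}a\otimes q\otimes c,& n\text{ odd}.
\end{cases}
\]
In the first line $p=vq$ with $q\in\A_{n-1}$. Over $A_S$ these formulas define a complex \cite{Ba}. Put $\varepsilon_n=(-1)^{n+1}$.

\begin{lemma}\label{l:bardzell}
Over $A_S$, the element $\varepsilon_n\delta_n(1\otimes p\otimes1)-[p'|t(p)]$ is a combination of terms $a[q|c]$ with $a$ nontrivial and $[q|c]$ upper.
\end{lemma}

\begin{proof}
This is clear for even $n$. Let $n$ be odd. The only left divisor of $p$ in $\A_{n-1}$ is $p'$. If some other term involved a lower cell, an $n$-ambiguity would occur in $p$ starting at a position $i\ge1$.

Let $g(j)$ be the least $j'$ such that the divisor of $p$ between positions $j$ and $j'$ is reducible, or $\infty$ if there is none. The function $g$ is nondecreasing, and the ambiguity in question ends at $g^{(n+1)/2}(i)$. But $g^{(n-1)/2}(1)=\len p'$ and $g(\len p')=\infty$, a contradiction.
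\end{proof}

\section{The resolution}\label{s:res}

A component $K$ is \emph{balanced} if all its paths have the same length. This is automatic when no step increases length. Let $\ell(K)$ be the greatest length of a redex of a path in $K$. For $\ell\ge2$ put
\[
\tau_\ell=\max_{1<\mu\le3}\frac{(\mu-1)^2}{4\mu^{\ell-1}}.
\]
Then $\tau_2=1/3$, $\tau_3=1/9$, and $\tau_\ell=(\ell-3)^{\ell-3}/(\ell-1)^{\ell-1}$ for $\ell\ge4$.

\begin{definition}
The locally finite system $\R$ is \emph{admissible} if each component $K$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item The absolute value is ultrametric and $K$ is contracting.
\item $K$ is balanced and $\rho(K)\le\tau_{\ell(K)}$.
\item For some $N\ge1$ we have $\A_{N+1}=\emptyset$ and $\rho(K)<\tan^2\frac{\pi}{2N+2}$.
\item $K$ is balanced, $\ell(K)=2$, and for some $N\ge1$ we have $\A_{N+1}=\emptyset$ and
\[
\rho(K)<\theta_N:=\frac1{1+2\cos\frac{2\pi}{N+3}}.
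\]
\end{enumerate}
\end{definition}

The numbers $\theta_N$ are $1,\frac{\sqrt5-1}2,\frac12,\dots$, and they decrease to $1/3$. Every terminating system is admissible, and Lemma \ref{l:nf} applies to every admissible system.

A $2$-ambiguity $p$ has exactly two redexes, and we can write $p=su=vs'$ with $s,s'\in S$. We call $p$ \emph{resolvable} if $\beta(f_su)=\beta(vf_{s'})$.

\begin{theorem}\label{t:diamond}
Let $\R$ be admissible. Then $\B$ is a basis of $A$ if and only if every $2$-ambiguity is resolvable.
\end{theorem}

\begin{theorem}\label{t:main}
Let $\R$ be admissible and suppose that every $2$-ambiguity is resolvable. There is a projective bimodule resolution
\[
\cdots\xrightarrow{d_2}A\otimes_Ek\A_1\otimes_EA\xrightarrow{d_1}A\otimes_Ek\A_0\otimes_EA\xrightarrow{d_0}A\otimes_EA\longrightarrow A\longrightarrow0
\]
such that, for all $n\ge0$ and $p\in\A_n$:
\begin{enumerate}
\item $\varepsilon_nd_n(1\otimes p\otimes1)-[p'|t(p)]$ is a left $A$-linear combination of upper cells;
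\item $(d_n-\delta_n)(1\otimes p\otimes1)$ is a linear combination of terms $a\otimes q\otimes c$, with $a,c\in\B$, such that $aqc$ is reached from $p$ by at least one step.
\end{enumerate}
The differentials are uniquely determined by {\rm(1)} and $d^2=0$, and they are given by the recursion \eqref{e:rec} below.
\end{theorem}

\begin{theorem}\label{t:sharp}
In each of the following cases there is a homogeneous quadratic reduction system for which $A$ is finite dimensional and has basis $\B$, but $A$ has no bimodule resolution with terms $A\otimes_Ek\A_n\otimes_EA$.
\begin{enumerate}
\item The field is $\mathbb R$ or $\mathbb C$, the integer $N\ge2$ is arbitrary, $\A_{N+1}=\emptyset$, and all components have radius at most $\theta_N$.
\item The field is arbitrary, every path can be reduced in finitely many steps to a unique irreducible element, and the product of the coefficients along every cycle is $\pm1$.
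\end{enumerate}
In particular $\tau_2=1/3$ cannot be increased in {\rm(b)}, and the strict inequalities in {\rm(a)} and, for $N\geq2$, in {\rm(d)} cannot be relaxed.
\end{theorem}

\section{Proofs of the theorems}\label{s:proofs}

In this section $\R$ is admissible and $\B$ is a basis of $A$, and we construct the resolution. The proof of Theorem \ref{t:diamond} in the next section does not use this construction. The two together give Theorem \ref{t:main}.

We identify $A$ with $k\B$, so that the product of $b$ and $b'$ is $\beta(bb')$. The elements $a[p|b]$, with $a\in\B$ and $apb$ a path, form a basis of $P_n$. We call $pb$ the \emph{active path} of $a[p|b]$. Let $U_n\subseteq P_n$ be the left submodule generated by the upper cells. Let
\[
\sigma\colon P_{n-1}\to U_n
\]
be the left $A$-linear map that vanishes on upper cells and inverts \eqref{e:match} on lower cells. Its kernel is $U_{n-1}$, and it preserves both $apb$ and the active path.

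Let $V_n(w)$ be the span of those $a[p|b]$ for which $apb$ is a descendant of $w$. It is finite dimensional. Lemma \ref{l:order} gives the following fact, which we use repeatedly:
\begin{equation}\label{e:live}
\begin{gathered}
\text{if $wc\in K$ and $a[p|b]\in V_n(w)$, then}\\
\text{either $pbc\lhd K$, or $pbc\in K$ and $a$ is trivial.}
\end{gathered}
\end{equation}

Call a bimodule map $\partial\colon P_n\to P_{n-1}$ \emph{filtered} if $\partial(1\otimes p\otimes1)\in V_{n-1}(p)$ for all $p\in\A_n$. Such a map sends $V_n(w)$ into $V_{n-1}(w)$ and does not raise active paths for $\unlhd$. Put $M=\sigma\partial|_{U_n}$. By \eqref{e:live}, for each class $K$ the coefficients of $M$ between upper cells with active path in $K$ are scalars. They form a finite square matrix $M^K$. We call $\partial$ \emph{regular} if it is filtered and every $M^K$ is invertible.

\begin{lemma}\label{l:regular}
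If $\partial$ is regular, then $M$ is bijective on $U_n$ and on each $U_n\cap V_n(w)$.
\end{lemma}

\begin{proof}
Let $y=\sum a_\gamma\gamma\neq0$, where the $\gamma$ are upper cells and $a_\gamma\in A$. Let $K$ be maximal among the classes of the active paths that occur in $y$. In $My$, the coefficients of the cells with active path in $K$ are obtained by applying $M^K$ to the corresponding $a_\gamma$. So $My\ne0$, and $M$ is injective. It preserves the finite dimensional spaces $U_n\cap V_n(w)$, and these span $U_n$.
\end{proof}

\begin{proposition}\label{p:exact}
Let $\partial_{-1}\colon P_{-1}\to A$ be the multiplication. If $\partial_0,\dots,\partial_n$ are regular and $\partial_{i-1}\partial_i=0$ for $0\le i\le n$, then $P_n\to\cdots\to P_{-1}\to A\to0$ is exact.
\end{proposition}

\begin{proof}
Each $\partial_i$ is injective on $U_i$. This follows from Lemma \ref{l:regular} for $i\ge0$, and from $U_{-1}=A\otimes1$ for $i=-1$. Let $z\in P_{i-1}$ be a cycle, and choose $y\in U_i$ with $\sigma\partial_iy=\sigma z$. Then $z-\partial_iy$ is a cycle in $U_{i-1}$, so it is zero.
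\end{proof}

We now define the differentials, up to the signs $\varepsilon_n$. Put $\partial_0=-\delta_0$. Suppose that $\partial_0,\dots,\partial_n$ are regular and form a complex with $\partial_{-1}$, and let $M_n=\sigma\partial_n|_{U_n}$. Write an element of $\A_{n+1}$ as $pu$ with $p\in\A_n$, and set
\begin{equation}\label{e:rec}
\partial_{n+1}(1\otimes pu\otimes1)=[p|u]-M_n^{-1}\sigma\partial_n[p|u].
\end{equation}
All the maps involved are $E$-bilinear, so this defines a bimodule map. It is filtered by Lemma \ref{l:regular}. The image under $\partial_n$ of the right-hand side is a cycle annihilated by $\sigma$. It therefore lies in $U_{n-1}$ and vanishes, so $\partial_n\partial_{n+1}=0$.

It remains to show that each new map is regular. Write
\[
\partial_n(1\otimes p\otimes1)=[p'|t(p)]+\omega_n(p),\qquad\omega_n(p)\in U_{n-1}\cap V_{n-1}(p).
\]
Then $M_n=1+T_n$, where $T_n[p|b]=\sigma(\omega_n(p)b)$ for upper cells.

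Fix a class $K$, a $\theta$-weight $h$ on it with $\theta<1$, and a real number $\mu$. We assume one of the following:
\begin{itemize}
\item $\mu=1$, and we put $\eta=\theta$;
\item $\mu>1$, $K$ is a balanced component, and $\theta\mu^{\ell-1}\le1$ for $\ell=\ell(K)$; we put $\eta=\theta\mu^{\ell-2}$.
\end{itemize}
When we use that $K$ is contracting, we take $\mu=1$. For a path $c$, let $\|\cdot\|_c$ be the weighted $\ell^1$-seminorm on $P_n$, or the weighted maximum in the contracting case, with
\[
\|a[p|b]\|_c=h(pbc)\,\mu^{-\Phi(p)}.
\]
The factor $\mu^{-\Phi}$ is what makes the estimates uniform in $n$. A term of $\omega_n(p)b$ can become a lower cell without any reduction, so \eqref{e:weight} gives no gain for it. However, the new ambiguity then ends further to the right, which gains a factor $\mu^{-1}$. The next lemma shows that reductions cannot undo this gain.

For $q\in\A_j$ with $j\ge0$ and a path $z$ that can follow $q$, let $\iota(z)$ be the least value of $\len(qz_1)$ over the left divisors $z_1$ of $z$ with $t(q)z_1$ reducible. If there is no such divisor, let $\iota(z)=\len(qz)+1$. We write $[q|\beta(z)]$ for $1\otimes q\otimes\beta(z)$.

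\begin{lemma}\label{l:push}
Let $q\in\A_j$ and $qzc\in K$.
\begin{enumerate}[(i)]
\item If $j\ge0$, then $\|\sigma[q|\beta(z)]\|_c\le h(qzc)\,\mu^{-\Phi(q)-\iota(z)}$.
\item If $j\ge-1$ and $z$ is reducible, then $\|\sigma[q|\beta(z)]\|_c\le\theta\,h(qzc)\,\mu^{-\Phi(q)-\len q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ambiguities occurring in $\sigma[q|\beta(z)]$ extend $q$ by at least one arrow. So (ii) follows from Lemma \ref{l:nf}(ii), and so does (i) when $\mu=1$.

Let $\mu>1$, and denote the two sides of (i) by $F(z)$ and $G(z)$. Both vanish when $qzc\lhd K$. Suppose that $qzc\in K$ and that $z$ is irreducible. Then $\sigma[q|z]$ is either zero or a cell with the same active path whose ambiguity extends $q$ and has length $\iota(z)$. Hence $F(z)\le G(z)$.

Suppose now that $z$ is reducible, and write $r(z)=\sum\lambda_yy$. Then $F(z)\le\sum|\lambda_y|F(y)$. The redex being replaced has length at most $\ell$, and it ends at a position of $qz$ that is at least $\iota(z)$. So the first $\iota(z)-\ell$ arrows of $qz$ are unchanged, and $\iota(y)\ge\iota(z)-\ell+1$. It follows that
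\[
\sum|\lambda_y|G(y)\le\theta\mu^{\ell-1}G(z)\le G(z).
\]
Let $m$ be the maximum of $(F(z)-G(z))/h(qzc)$ over the finitely many $z$ with $qzc\in K$. If $m>0$, it is attained at a reducible $z$. The inequalities above and \eqref{e:weight} then give $m\le\theta m$, which is absurd.
\end{proof}

In the contracting case put $e_n=\theta$ for all $n$. Otherwise define, as long as $e_n<\mu$,
\begin{equation}\label{e:riccati}
e_0=0,\qquad e_{n+1}=\frac{\mu\eta+e_n}{\mu-e_n}.
\end{equation}

\begin{proposition}\label{p:estimate}
Suppose that $\partial_n$ has been constructed and that $e_j<\mu$ for $j<n$. Then, for $p\in\A_n$, $b\in\B$ and paths $c,w$:
\begin{enumerate}[(i)]
\item $\|\omega_n(p)\|_c\le e_n\,h(pc)\,\mu^{-\Phi(p')}$ if $pc\in K$;
\item $\|\sigma(\omega_n(p)b)\|_c\le(e_n/\mu)\,\|[p|b]\|_c$ if $pbc\in K$;
\item $\|T_ny\|_c\le(e_n/\mu)\,\|y\|_c$ if $wc\in K$ and $y\in U_n\cap V_n(w)$.
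\end{enumerate}
In particular, $M_n^K$ is invertible if $e_n<\mu$.
\end{proposition}

\begin{proof}
By \eqref{e:live}, (iii) follows from (ii), because basis elements with $pbc\lhd K$ have images of seminorm zero. For the last assertion, take $w\in K$ and let $c$ be its target. Then (iii) shows that $M_n^K-1$ has norm less than $1$.

For $n=0$, the element $\omega_0(p)=-p\otimes1$ has a nontrivial left factor. By \eqref{e:live} the left-hand sides of (i) and (ii) vanish.

Next we deduce (ii) from (i) for $n\ge1$. By \eqref{e:live}, the only terms of $\omega_n(p)$ that contribute are multiples of upper cells $[q|v]$ with $qvbc\in K$. Since $t(q)v$ is irreducible, $\iota(vb)\ge\len(qv)+1$. If $\mu>1$, then $\len(qv)=\len p$ because $K$ is balanced. In either case Lemma \ref{l:push}(i) gives
\[
\|\sigma[q|\beta(vb)]\|_c\le\mu^{-\len p-1}\,\|[q|v]\|_{bc}.
\]
Sum over the terms of $\omega_n(p)$, and apply (i) with $bc$ in place of $c$. As $\Phi(p)=\Phi(p')+\len p$, we obtain (ii).

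Finally, we deduce (i) for $n+1$ from (ii) and (iii) for $n$. Let $pu\in\A_{n+1}$ with $puc\in K$. Put $y=-\omega_{n+1}(pu)$ and $H=h(puc)\mu^{-\Phi(p)}$. By \eqref{e:rec},
\[
y=\sigma[p'|\beta(t(p)u)]+\sigma(\omega_n(p)u)-T_ny.
\]
The path $t(p)u$ is reducible. By Lemma \ref{l:push}(ii), the first term has seminorm at most $\theta\mu^{\len t(p)-1}H$. This is at most $\eta H$, since $\len t(p)\le\ell-1$ when $\mu>1$. Therefore
\[
\|y\|_c\le\eta H+\frac{e_n}\mu H+\frac{e_n}\mu\|y\|_c ,
\]
that is, $\|y\|_c\le e_{n+1}H$. In the contracting case the inequality reads $\|y\|_c\le\max(\theta H,\theta\|y\|_c)$, whence $\|y\|_c\le\theta H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For each class $K$ we choose $\theta$ and $\mu$ so that $e_n<\mu$ whenever $\A_n\ne\emptyset$. If $K$ has one element, take $\theta=0$ and $\mu=1$, so that $e_n=0$. For components there are four cases.

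In case (a) we have $e_n=\theta<1=\mu$.

In case (b), take $\theta=\tau_\ell$ and let $\mu\in(1,3]$ realize the maximum that defines $\tau_\ell$. Then
\[
\theta\mu^{\ell-1}=\frac{(\mu-1)^2}4\le1,\qquad\eta=\frac{(\mu-1)^2}{4\mu}.
\]
The increasing map $x\mapsto(\mu\eta+x)/(\mu-x)$ fixes $(\mu-1)/2$. So $e_n\le(\mu-1)/2<\mu$ for all $n$.

In case (c), take $\mu=1$ and $\theta=\tan^2\varphi\ge\rho(K)$ with $0<\varphi<\pi/(2N+2)$. The addition formula for the tangent gives $e_n=\tan\varphi\tan n\varphi$. This is less than $1$ for $n\le N$, since $(n+1)\varphi<\pi/2$.

In case (d), take $\theta=1/(4\cos^2\varphi-1)\ge\rho(K)$ with $0<\varphi<\pi/(N+3)$, and $\mu=1/\theta$. Then $\mu\eta=1$. Put $s_j=\sin j\varphi$. Using $s_{j-1}+s_{j+1}=2s_j\cos\varphi$, induction gives, for $n\le N$,
\[
e_n=\frac{s_n}{s_{n+2}},\qquad\mu-e_n=2\cos\varphi\,\frac{s_{n+3}}{s_{n+2}}>0.
\]

By Proposition \ref{p:estimate} and induction on $n$, every $\partial_n$ is defined and regular. Proposition \ref{p:exact} shows that the maps $d_n=\varepsilon_n\partial_n$ form a resolution. Property (1) holds by construction. If two families of differentials satisfy (1) and agree below degree $n$, their values on $1\otimes p\otimes1$, for $p\in\A_n$, differ by a cycle in $U_{n-1}$. This proves uniqueness.

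For (2), let $V_n^+(w)\subseteq V_n(w)$ be spanned by the $a[p|b]$ such that $apb$ is reached from $w$ by at least one step. We argue by induction on $n$, starting from $d_0=\delta_0$. Let $p\in\A_{n+1}$ and put $x=(d_{n+1}-\delta_{n+1})(1\otimes p\otimes1)\in V_n(p)$. If $p$ lies in a component, then $V_n^+(p)=V_n(p)$ and there is nothing to prove.

Otherwise, $V_\bullet(p)/V_\bullet^+(p)$ with the maps induced by $\delta_\bullet$ is the part of Bardzell's complex of $A_S$ spanned by the factorizations of $p$. By the inductive hypothesis, $d_n$ and $\delta_n$ induce the same map on it. So the class of $x$ is a cycle. By (1) and Lemma \ref{l:bardzell}, this class is represented by an element of $U_n\cap V_n(p)$. The map $M_n$ is bijective on $U_n\cap V_n(p)$ and preserves $U_n\cap V_n^+(p)$, so it is injective on the quotient. Hence $x\in V_n^+(p)$.
\end{proof}

\begin{remark}
Suppose that $\R$ satisfies $(\lozenge)$. For maps as in \cite[Theorem 4.1]{CS}, every matrix $M^K$ is plus or minus the identity. That theorem is therefore a special case of Proposition \ref{p:exact}.

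Moreover $T_n$ strictly lowers active paths, so $M_n^{-1}=\sum_j(-T_n)^j$ is a finite sum on each $V_n(w)\cap U_n$. By induction, the coefficients in Theorem \ref{t:main}(2) are integer combinations of products of coefficients along sequences of steps from $p$ to $aqc$. This is the integral statement of \cite[Theorem 4.2]{CS}.
\end{remark}

\section{Ambiguities in low degrees}\label{s:low}

We no longer assume that $\B$ is a basis. By Lemma \ref{l:nf} it spans $A$.

\begin{proof}[Proof of Theorem \ref{t:diamond}]
If $\B$ is a basis, then $\beta$ vanishes on $I$. Since $f_su-vf_{s'}\in I$, every $2$-ambiguity is resolvable.

For the converse, put $D(s,c)=\beta((s-f_s)c)$. By Lemma \ref{l:nf}(i),
\[
\beta(a(s-f_s)c)=\beta(aD(s,c)).
\]
So it suffices to prove that all $D(s,c)$ vanish, for then $\beta(I)=0$. We use induction on the class $K$ of $sc$.

Choose a $\theta$-weight $h$ on $K$ as in the proof of Theorem \ref{t:main}. Let $\|\cdot\|_0$ be the unweighted $\ell^1$-norm on $k\B$, or the maximum norm in the contracting case. Let $m$ be the maximum of $\|D(s,c)\|_0/h(sc)$ over $sc\in K$. We will show that $m\le\kappa m$ for some $\kappa<1$.

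If $c$ is reducible and $\beta(c)=\sum\lambda_bb$, then $D(s,c)=\sum\lambda_bD(s,b)$. The terms with $sb\lhd K$ vanish by induction. So Lemma \ref{l:nf}(ii) gives
\begin{equation}\label{e:D1}
\|D(s,c)\|_0\le\theta\,m\,h(sc).
\end{equation}

Let $c$ be irreducible. If $s$ is the only redex of $sc$, then $D(s,c)=0$. This finishes the proof when $\A_2=\emptyset$. Otherwise $sc=pb$ with $p=su=vs'\in\A_2$. The element $x=f_su-vf_{s'}$ satisfies $\beta(x)=0$, so $x=\nu-r(\nu)$ with $\nu=\sum\nu_zz$ as in Lemma \ref{l:nf}. Write $z=a_zs_zc_z$ with $s_z$ the rightmost redex. From $(s-f_s)u=v(s'-f_{s'})-x$ we obtain
\[
D(s,c)=\beta(vD(s',b))-\sum_z\nu_z\,\beta(a_zD(s_z,c_zb)).
\]
By induction and Lemma \ref{l:order}, the only terms that can be nonzero are those of the sum with $a_z$ trivial and $zb\in K$. Since $\|xb\|\le2\theta h(sc)$, we get
\[
\|D(s,c)\|_0\le m\|\nu b\|\le\frac{2\theta}{1-\theta}\,m\,h(sc).
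\]
In the contracting case the factor is $\theta$ instead. This settles classes with one element and case (a). It also settles case (b) with $\ell\ge3$ and case (c) with $N\ge2$, because there $\theta<1/3$.

In the remaining cases $K$ is balanced, $\ell(K)=2$ and $\theta<(\sqrt5-1)/2$. The paths $z$ with $zb\in K$ have length three. For $i=1,2$, let $\nu_i$ be the part of $\nu$ supported on those whose rightmost redex starts at the $i$th arrow. Recall that $\nu$ is the reducible part of $x+r(\nu)$ and that the $f_s$ are irreducible. Hence only $vf_{s'}$ and $r(\nu_2)$ contribute to $\nu_1$, and only $f_su$ and $r(\nu_1)$ contribute to $\nu_2$. Thus
\[
\|\nu_1b\|\le\theta h(sc)+\theta\|\nu_2b\|,\qquad\|\nu_2b\|\le\theta h(sc)+\theta\|\nu_1b\|,
\]
so that $\|\nu_1b\|\le\theta h(sc)/(1-\theta)$.

Let $z=s_zc_z$ occur in $\nu_1$. If $c_zb$ is irreducible, then $s_z$ is the only redex of $zb$ and $D(s_z,c_zb)=0$. If not, \eqref{e:D1} applies to it. Hence
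\[
\|D(s,c)\|_0\le\frac{\theta^2}{1-\theta}\,m\,h(sc),
\]
and $\theta^2/(1-\theta)<1$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Optimality of the bounds}

For $n\ge4$ consider the quiver
\[
0\longrightarrow1\rightrightarrows2\rightrightarrows\cdots\rightrightarrows n-1\longrightarrow n,
\]
with arrows $a_i$ $(1\le i\le n-1)$ and $b_i$ $(2\le i\le n)$ from $i-1$ to $i$. Let $S$ consist of all paths of length two other than the $a_ib_{i+1}$. No path of length three is irreducible. So, for any homogeneous rules, $\B$ is a basis of $A$ as soon as all paths of length three vanish in $A$.

A path of length $n$ starts with $a_1$ and ends with $b_n$, so it contains some $a_ib_{i+1}$. Therefore $\A_{n-1}=\emptyset$. A resolution with terms $P_j$ would then have length at most $n-1$, and tensoring it with $E$ would give $\Tor_n^A(E,E)=0$.

Suppose, on the other hand, that there are nonzero combinations $x_i$ of the arrows from $i-1$ to $i$ such that $x_ix_{i+1}=0$ in $A$ for all $i$. Let $J$ be the ideal of $A$ generated by the arrows. Then $x_1\otimes\cdots\otimes x_n$ is a nonzero cycle in the reduced bar complex $J^{\otimes_E\bullet}$, which vanishes in degree $n+1$. So $\Tor_n^A(E,E)\ne0$, and there is no resolution with terms $P_j$.

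\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) Let $n=N+2$, $\varphi=\pi/(n+1)$ and $\theta=\theta_N=1/(4\cos^2\varphi-1)$, so that $\theta<1$. For each $s\in S$ from $i-1$ to $i+1$, put $f_s=-\theta\,a_ib_{i+1}$. All components have radius at most $\theta$. By Lemma \ref{l:nf}, $\B$ spans $A$, so the paths of length three vanish and $\B$ is a basis.

Put $s_j=\sin j\varphi$ and
\[
x_i=s_{i+1}a_i+s_{i-1}b_i\qquad(1\le i\le n).
\]
The missing arrows $b_1$ and $a_n$ have coefficients $s_0=s_{n+1}=0$, and every $x_i$ is nonzero. In $A$ we have
\[
x_ix_{i+1}=\Big((1+\theta)s_is_{i+1}-\theta(s_{i-1}+s_{i+1})(s_i+s_{i+2})\Big)a_ib_{i+1}.
\]
This is zero, because $(s_{i-1}+s_{i+1})(s_i+s_{i+2})=4\cos^2\varphi\,s_is_{i+1}$ and $4\theta\cos^2\varphi=1+\theta$.

(2) Take $n=4$ and the rules
\[
a_1a_2\to-a_1b_2,\quad b_2a_3\to-a_2b_3,\quad b_3b_4\to-a_3b_4,\quad a_2a_3\to0,\quad b_2b_3\to0.
\]
Four paths of length three contain $a_2a_3$ or $b_2b_3$. The other four occur, up to sign, in the reductions
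\[
a_1b_2a_3\to a_1a_2b_3\to a_1b_2b_3\to0,\qquad b_2a_3b_4\to a_2b_3b_4\to a_2a_3b_4\to0.
\]
So every path of length at least three can be reduced to zero. Hence $\B$ is a basis, and every path reduces to exactly one irreducible element. All steps have coefficient $-1$. The elements
\[
x_1=a_1,\quad x_2=a_2+b_2,\quad x_3=a_3+b_3,\quad x_4=b_4
\]
satisfy $x_ix_{i+1}=0$.
\end{proof}

The cycle responsible for the failure in (2) is
\[
a_1a_2b_3b_4\to a_1b_2b_3b_4\to a_1b_2a_3b_4\to a_1a_2b_3b_4 .
\]
The sine recursion in (1) is of the kind familiar from Temperley--Lieb algebras at roots of unity and from the almost Koszul algebras of \cite{BBK}.

\subsection{A ball of Koszul algebras}

\begin{corollary}\label{c:koszul}
Let $Q$ be finite, $S\subseteq Q_2$ and $f_s\in kQ_2$. Suppose that the absolute values of the coefficients of each $f_s$ have sum at most $1/3$, and that the irreducible paths of length three are linearly independent in $A$. Then $\B$ is a basis of $A$, the resolution of Theorem \ref{t:main} is minimal, and $A$ is Koszul.
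\end{corollary}

\begin{proof}
Condition (b) holds with $h=1$. For a $2$-ambiguity, $\beta(f_su-vf_{s'})$ lies in $I$ and is a combination of irreducible paths of length three, so it vanishes. The resulting resolution is graded, with $P_n$ generated in degree $n+1$.
\end{proof}

Drinfeld's Koszul deformation principle \cite[Chapter 6]{PP} gives Koszulness up to any fixed degree, on a neighbourhood that depends on the degree. At a monomial algebra, the corollary gives one neighbourhood for all degrees, in the topology of the absolute value. Its radius does not depend on $Q$ or $S$.

The minimal resolutions obtained in this way are in general not available from terminating systems. Let $k=\mathbb C$, and let $V$ have basis $X\sqcup Y$ with $\#X=\#Y=m\ge5$. Let $S$ consist of all words of length two outside $XY$. There are no irreducible words of length three, so the corollary applies to all small coefficients. We obtain a nonempty open set, for the classical topology, in the $3m^4$-dimensional Grassmannian of spaces of relations. All its members are Koszul, with Hilbert series $1+2mt+m^2t^2$.

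Suppose that one of them has, in some basis of $V$, a system satisfying $(\lozenge)$ whose resolution is minimal. This system is homogeneous and quadratic. Its irreducible words of length two form a directed graph with $2m$ vertices, $m^2$ edges and no walk of length two. So they again have the form $XY$ with $\#X=\#Y=m$.

If $xy'$ occurs in $f_{xx'}$ and $x'y$ occurs in $f_{y'y}$, then $xx'y\to xy'y\to xx'y$ is a cycle. Termination therefore forces $m$ coefficients to vanish for each pair $(x',y')$. Allowing for changes of basis, such spaces of relations lie in a constructible set of dimension at most $3m^4-m^3+4m^2<3m^4$. Hence a general member of our open set has no such system.

\subsection{Sklyanin algebras}

Let $|\cdot|$ be ultrametric, and let $\alpha,\gamma\in k$ satisfy $|\alpha|=1$ and $0<|\gamma|<1$. Consider the algebra with generators $x,y,z$ and relations
\[
r_x=zy-\alpha yz-\gamma x^2,\qquad r_y=xz-\alpha zx-\gamma y^2,\qquad r_z=yx-\alpha xy-\gamma z^2 .
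\]
Solve them for $S=\{zy,zx,yx\}$. The resulting system has the cycle
\[
zzy\to zxx\to yyx\to yxy\to zzy .
\]
The steps whose coefficient does not involve $\gamma$ decrease the number of inversions. So every cycle involves $\gamma$, and condition (a) holds.

The only $2$-ambiguity is $zyx$, and
\[
r_xx+r_yy+r_zz=xr_x+yr_y+zr_z .
\]
The map $\beta$ annihilates the last five of these six terms, since each is a multiple of some $w-r(w)$. Hence $\beta(r_xx)=0$, which says that $zyx$ is resolvable. The monomials $x^iy^jz^l$ therefore form a basis, and Theorem \ref{t:main} gives a bimodule resolution with ranks $1,3,3,1$. A resolution of this shape is well known for Sklyanin algebras \cite{ATV}. Here it comes directly from the three defining relations.

\section{Final remarks}\label{s:final}

Theorems \ref{t:main} and \ref{t:sharp} determine the exact threshold for homogeneous quadratic systems over $\mathbb R$ and $\mathbb C$, both in all degrees and for each prescribed length $N\geq2$. They also determine it for ultrametric absolute values, with left-hand sides of any length.

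For archimedean absolute values and longer left-hand sides our results are not known to be sharp. We have not proved that $\tau_\ell$ is optimal for $\ell\ge3$, nor that the bound in (c) is optimal. In particular, we do not know whether a single positive constant works for all $\ell$. We also do not know whether balancedness can be removed from (b). It enters the construction only through the equality $\len(qv)=\len p$ in Proposition \ref{p:estimate}, which lets us compare the positions where two ambiguities end.

\end{document}
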